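\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}
\title{\bf A note on Gaussian integrals over any number of paragrassmann variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Gaussian integral over paragrassmann variables of order $p$ gives the $p$-th power of a quantum determinant, for any number of variables. The commutation rules may come from any $R$-matrices of Hecke type and finite rank, subject to one condition on the roots of their Poincar\'e polynomials. The multiparametric, Cremmer--Gervais and Temperley--Lieb matrices satisfy it. The proof rests on a Hecke algebra identity that builds the paragrassmann measure from $p$ copies of the Berezin measure. We also count the independent monomials, show that a root of unity is necessary for deformations of $GL(n)$, and evaluate Gaussian integrals that mix paragrassmann and Grassmann variables.
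\end{abstract}

\newpage

Fermionic partition functions are determinants because of Berezin's formula \cite{B},
\be
\int d\bar\theta\, d\theta\; e^{\bar\theta_i A_{ij}\theta_j}=\det A .
\ee
Paragrassmann variables of order $p$ obey $\theta^{p+1}=0$, and their integral selects the coefficient of $\theta^p$ \cite{BF,FIK}. One expects them to produce $(\det A)^p$. Cugliandolo, Lozano, Moreno and Schaposnik \cite{CLMS} pointed out that ordinary linear substitutions destroy the paragrassmann algebra when $p>1$. For two variables they recovered $(\det A)^p$ by taking $A$ in the quantum group $GL_{q,q'}(2)$, with $qq'$ a primitive $(p+1)$-th root of unity. They conjectured that more variables would require two $R$-matrices, one for the $\theta$'s and one for the $\bar\theta$'s, related to multiparametric deformations of $GL(n)$.

Part of the answer exists in the language of representation theory. For the standard $GL_q(n)$, the last nonzero truncated symmetric power is the $p$-th power of the determinant (see \cite{Donkin,DG}), and twisting \cite{AST} carries this to the multiparametric case. Glynn \cite{Glynn} found the analogue for ordinary matrices modulo a prime. An equivalence of categories due to Skryabin \cite[Theorem 6.3]{Sk} transports such statements to other Hecke matrices, provided that every indecomposable summand of every tensor power is a Young module of the Hecke algebra. It is also known that a finite-dimensional Nichols algebra carries an integral, whose Jacobian is some group-like element \cite{KM,FG}. That general theory does not decide when the algebra is finite-dimensional, or which element appears.

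In this note we prove the conjecture of \cite{CLMS} for pairs of Hecke matrices of equal rank $r$, which need not be deformations of $GL(n)$. The hypothesis on all tensor powers is replaced by a test on the first $r+1$ of them. We obtain the number of independent monomials, Eq.~(\ref{count}), an explicit measure, Eq.~(\ref{measure}), and the Gaussian integral, Eq.~(\ref{gauss}). We then prove a converse and treat quantum supermatrices, Eq.~(\ref{mixed}), which lie outside Skryabin's hypothesis. We have not found these results in this generality, or the underlying identity (\ref{key}), in the literature.

We begin with the commutation rules. Let $V=\mathbb C^n$, and let $R$ act on $V\otimes V$ with
\be
R_1R_2R_1=R_2R_1R_2 , \qquad (R-z)(R+1)=0 ,
\label{hecke}
\ee
where $R_l$ acts in places $l,l+1$ of a tensor power. Unless stated otherwise, $z$ is a primitive $(p+1)$-th root of unity. We write $(k)_z=1+z+\dots+z^{k-1}$, with the associated factorials and binomials. On $V^{\otimes k}$ we have the symmetrizer and the antisymmetrizer
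\be
X_k=\sum_{w\in S_k}R_w , \qquad Y_k=\sum_{w\in S_k}(-z)^{-|w|}R_w ,
\ee
whose properties are listed in Appendix A. For a word $u=u_1\dots u_k$ put $e_u=e_{u_1}\otimes\dots\otimes e_{u_k}$ and $\theta_u=\theta_{u_1}\cdots\theta_{u_k}$. Let $\theta^{\otimes k}$ be the column with entries $\theta_u$. The paragrassmann algebra of $R$ is defined by the rule that, for a row vector $c$,
\be
c\,\theta^{\otimes k}=0 \quad\Longleftrightarrow\quad c\,X_k=0 .
\label{rule}
\ee
This is the usual Nichols algebra construction. It leaves $\rk X_k$ independent monomials in degree $k$, where $\rk$ denotes matrix rank.

All the relations (\ref{rule}) follow from the commutation rule
\be
R\,\theta^{\otimes2}=z\,\theta^{\otimes 2}
\label{comm}
\ee
and from those of degree $p+1$, which play the role of $\theta_i^{p+1}=0$. To see this, write $X_k=\Sigma\,(X_i\otimes X_{k-i})$ with $0<i<k$, where $\Sigma$ is the sum over shuffles. If $cX_k=0$, then $c\,\Sigma\,\theta^{\otimes k}=0$ is a consequence of relations of degrees $i$ and $k-i$. Moreover, Eq.~(\ref{comm}) gives $\Sigma\,\theta^{\otimes k}=\binom ki_z\theta^{\otimes k}$. This binomial is nonzero for $i=1$ when $p+1$ does not divide $k$. It equals $j$ for $i=p+1$ when $k=j(p+1)$ with $j\ge2$.

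Following Gurevich \cite{Gu}, we say that $R$ has {\it rank} $r$ if $Y_{r+1}=0$ and $\rk Y_r=1$. A vector $\epsilon$ spanning the image of $Y_r$ is the deformed Levi-Civita tensor, that is, the Berezin measure of the deformed Grassmann algebra. We factorize the Poincar\'e polynomial as
\be
\Lambda(t)=\sum_{k=0}^r (\rk Y_k)\,t^k=\prod_{i=1}^r(1+x_it) .
\ee
We call $R$ {\it admissible} if no ratio $x_i/x_j$ equals one of $z,z^2,\dots,z^p$. This is the only further hypothesis. It holds whenever the $x_i$ are positive, and in particular when $\Lambda(t)=(1+t)^n$. Three families of examples are given in Appendix A.

We turn to linear substitutions. Let $R$ and $R'$ be admissible, with the same $z$ and the same rank $r$, and built on spaces of dimensions $n$ and $n'$. Primes will refer to $R'$. Let $A$ be an $n'\times n$ matrix whose entries commute with the $\theta$'s and satisfy \cite{FRT,Hai}
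\be
R'A_1A_2=A_1A_2R .
\label{rtt}
\ee
The basic case is $R'=R$. The matrix $A^{\otimes k}=A_1\cdots A_k$ intertwines every polynomial in the $R_l$ with the same polynomial in the $R'_l$. If $cX'_k=0$, then $cA^{\otimes k}X_k=0$. Hence the variables $\omega=A\theta$ obey the paragrassmann relations of $R'$. For the same reason $A^{\otimes r}\epsilon$ is a multiple of $\epsilon'$, and this defines the quantum determinant,
\be
A^{\otimes r}\epsilon=(\det A)\,\epsilon' .
\label{det}
\ee

Put $m=rp$. Let $\tau$ be the shortest permutation that sorts the word $u^1=(12\dots r)^p$ into $u^0=1^p2^p\dots r^p$. Its length is $\ell=\binom r2\binom p2$. Define
\be
B=X_p^{\otimes r}R_\tau , \qquad B^*=R_{\tau^{-1}}X_p^{\otimes r} , \qquad \nu=z^\ell\,\big((p)_z!\big)^r\neq0 .
\ee
Our main result is the following.

{\it If $R$ is admissible of rank $r$, then}
\be
P(t)\equiv\sum_k(\rk X_k)\,t^k=\prod_{i=1}^r\big(1+x_it+\dots+x_i^pt^p\big) .
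\label{count}
\ee
{\it The image of $X_m$ is spanned by the nonzero vector}
\be
I=\nu^{-1}B\,\epsilon^{\otimes p} .
\label{measure}
\ee
{\it Set $\int d\theta\,\theta_u=I_u$ for words of length $m$, and $\int d\theta\,\theta_u=0$ for all other words. This rule respects the relations (\ref{rule}). For every matrix $A$ as above and every polynomial $f$ with numerical coefficients,}
\be
\int d\theta\; f(A\theta)=(\det A)^p\int d\theta'\,f(\theta') .
\label{jac}
\ee

The proof has two parts. The first is the identity
\be
X_{m+1}=0 , \qquad B\;Y_r^{\otimes p}\,B^*=\nu\,X_m ,
\label{key}
\ee
which holds for {\it every} solution of (\ref{hecke}) with $Y_{r+1}=0$, admissible or not. By H\"arterich's theorem (item 2 of Appendix A), it is enough to check it for the standard matrix on $r$ letters,
\be
Re_{ii}=z\,e_{ii} , \qquad Re_{ij}=e_{ji} , \qquad Re_{ji}=z\,e_{ij}+(z-1)e_{ji} \qquad (i<j) .
\label{std}
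\ee

For this matrix let $\inv u$ be the number of inversions of $u$. Every word is obtained from its sorted version by some $R_w$ with $|w|=\inv u$. If the letter $i$ occurs $\mu_i$ times in $u$, it follows that
\be
X_ke_u=z^{\inv u}\,\Big(\prod_i(\mu_i)_z!\Big)\,s_\mu ,
\label{Xstd}
\ee
where $s_\mu$ is the sum of all the $e_{u'}$ with $u'$ a rearrangement of $u$. This vanishes as soon as some $\mu_i$ exceeds $p$, so $X_{m+1}=0$. In degree $m$ only $s=s_{(p,\dots,p)}$ survives. Similarly, $Y_r$ kills words with a repeated letter, and its image is spanned by $\epsilon=Y_re_{12\dots r}=\sum_u(-z)^{-\inv u}e_u$.

The $R_l$ are symmetric for the bilinear form $(e_u,e_{u'})=z^{\inv u}\delta_{uu'}$. Thus $B^*$ is the adjoint of $B$, and $Y_r^{\otimes p}$ is a symmetric operator of rank one. Since $Y_r^{\otimes p}e_{u^1}=\epsilon^{\otimes p}$ and $(\epsilon^{\otimes p},e_{u^1})=z^\ell$, we have
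\be
Y_r^{\otimes p}=z^{-\ell}\,\epsilon^{\otimes p}\,(\epsilon^{\otimes p},\,\cdot\,) , \qquad X_m=\nu z^{-\ell}\,s\,(s,\,\cdot\,) ,
\ee
the second formula being Eq.~(\ref{Xstd}). The identity (\ref{key}) is therefore a consequence of
\be
B\,\epsilon^{\otimes p}=\nu\,s .
\label{Bs}
\ee

To prove (\ref{Bs}) we use the raising operators familiar from the theory of Specht modules \cite{DJ},
\be
E_i\,e_u=\sum_{l:\;u_l=i+1}z^{\#\{l'>l\,:\;u_{l'}=i\}}\;e_{u_1\dots u_{l-1}\,i\,u_{l+1}\dots} , \qquad 1\le i<r .
\ee
They commute with the $R_l$, as one checks on words of two letters. The vector $\phi=B\epsilon^{\otimes p}-\nu s$ has three properties.

First, $E_i\phi=0$. Indeed, $E_i\epsilon=Y_rE_ie_{12\dots r}=0$ because of the repeated letter, and so $E_i\epsilon^{\otimes p}=0$. Every coefficient of $E_is$ is either zero or $(p+1)_z$, which is also zero.

Second, the coefficient of $e_{u^0}$ in $\phi$ vanishes. This is because $B^*e_{u^0}=((p)_z!)^re_{u^1}$, which gives $(e_{u^0},B\epsilon^{\otimes p})=\nu$.

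Third, cut each word into $r$ consecutive blocks of length $p$. For places $l,l+1$ in one block we have $R_l\phi=z\phi$. By (\ref{std}), this says that the coefficients of $\phi$ are unchanged when the two letters are exchanged. They are therefore a function $\phi(M)$ of the numbers $M_{bj}$ of letters $j$ in block $b$. All the row and column sums of $M$ equal $p$.

Suppose that $\phi\neq0$. Take the lexicographically largest $M$, read row by row, with $\phi(M)\ne0$. By the second property, $M$ is not $p$ times the unit matrix. Let $b$ be the first row in which they differ. The earlier blocks use up exactly the letters smaller than $b$, so block $b$ contains a letter $i+1$ with $i\ge b$. In a word of type $M$, change one such letter to $i$, and call the result $u'$.

The coefficient of $e_{u'}$ in $E_i\phi$ is a sum over the letters $i$ of $u'$, each being changed in turn to $i+1$. The earlier blocks contain no $i$. A letter in a later block leads to a matrix larger than $M$ and contributes nothing. The $M_{bi}+1$ letters in block $b$ together contribute a power of $z$ times
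\[
(M_{bi}+1)_z\;\phi(M) .
\]
This is nonzero, since $1\le M_{bi}+1\le p$, and that contradicts $E_i\phi=0$. Eqs.~(\ref{Bs}) and (\ref{key}) are proved.

The second part of the proof shows that $X_m\ne0$ for an admissible $R$. This cannot be read off from the standard matrix. We use Gurevich's Koszul complex \cite{Gu}, which remains exact in most degrees at a root of unity. Fix $k$, and for $0\le a\le k$ let $C_a=\im(X_a\otimes Y_{k-a})$. Define $\sigma_a$ and $\rho_a$ by
\be
\sigma_1=\rho_k=1 , \qquad \sigma_{a+1}=1+\sigma_aR_a , \qquad \rho_a=1-z^{-1}\rho_{a+1}R_a .
\label{rec}
\ee
These are sums over coset representatives. If subscripts in brackets indicate the places acted on, then $X_{[1,a+1]}=\sigma_{a+1}X_{[1,a]}$ and $Y_{[a,k]}=\rho_aY_{[a+1,k]}$. By item 1 of Appendix A,
\[
\sigma_{a+1}C_a\subset C_{a+1} , \qquad \rho_aC_a\subset C_{a-1} .
\]
Also $\sigma_{a+2}\sigma_{a+1}C_a=\im(X_{[1,a+2]}Y_{[a+1,k]})=0$, because $(1+R)(z-R)=0$. So the $C_a$ form a complex.

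Since $\sigma_a$ commutes with $\rho_{a+1}$, Eq.~(\ref{rec}) gives, on $C_a$,
\be
\rho_{a+1}\sigma_{a+1}+z\,\sigma_a\rho_a=\rho_{a+1}+z\,\sigma_a=(k-a)_{1/z}+z\,(a)_z=z^{a+1-k}\,(k)_z .
\ee
At the two ends the same holds with $\sigma_0=\rho_{k+1}=0$. The complex is thus exact when $(k)_z\neq0$, and
\be
\sum_{a=0}^k(-1)^{k-a}\,\rk X_a\;\rk Y_{k-a}=0 \qquad\text{if } (k)_z\ne0 .
\label{euler}
\ee
This step is valid for any nonzero $z$.

At our root of unity, Eq.~(\ref{euler}) says that $F(t)=P(t)\Lambda(-t)$ contains only powers of $t^{p+1}$, so $F(zt)=F(t)$. By (\ref{key}), $F$ is a polynomial of degree at most $r(p+1)$. It is divisible by each of the $p+1$ polynomials $\Lambda(-z^jt)$, $0\le j\le p$. Admissibility means that these are pairwise coprime. Their product has degree $r(p+1)$ and $F(0)=1$, so it equals $F$. Therefore $P(t)=\prod_{j=1}^p\Lambda(-z^jt)$, which is Eq.~(\ref{count}).

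In particular $\rk X_m=(x_1\cdots x_r)^p=1$. By (\ref{key}), the image of $X_m$ lies in the span of $B\epsilon^{\otimes p}$. Hence $I$ is nonzero and spans that image, and $cX_m=0$ implies $cI=0$. Finally,
\be
\int d\theta\,(A\theta)^{\otimes m}=A^{\otimes m}I=\nu^{-1}B'\,(A^{\otimes r}\epsilon)^{\otimes p}=(\det A)^p\,I' .
\label{AI}
\ee
This is Eq.~(\ref{jac}), and the proof is complete.

Admissibility cannot simply be dropped. For $n=1$, $R=-1$ and $p\ge2$, one has $r=p$ and $\Lambda(t)=1+t+\dots+t^p$. The variable is then an ordinary Grassmann one, and $X_m=0$.

We can now compute the Gaussian integral. Let $\bar\theta_1,\dots,\bar\theta_{n'}$ be the paragrassmann variables of any admissible matrix $\bar R$ of rank $r$. Its parameter may be any primitive $(p+1)$-th root of unity, and we denote its measure by $\bar I$. As in \cite{CLMS}, the $\bar\theta$'s commute with the $\theta$'s and with the entries of $A$, and the exponential is the ordinary one. Only the term $\frac1{m!}\sum_u\bar\theta_u\omega_u$ of order $m$ contributes, and Eq.~(\ref{AI}) gives
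\be
\int d\bar\theta\,d\theta\;e^{\bar\theta_iA_{ij}\theta_j}=\kappa\,(\det A)^p , \qquad \kappa=\frac1{m!}\sum_u\bar I_u\,I'_u .
\label{gauss}
\ee

If $R'$ is the complex conjugate of $\bar R$, and $\epsilon'$ that of $\bar\epsilon$, then $\kappa=\sum_u|I'_u|^2/m!>0$. Moreover $(\det A)^p\ne0$ in the algebra defined by (\ref{rtt}). Indeed, apply the functional $\chi$ of item 3 of Appendix A to (\ref{AI}). One gets $\chi((\det A)^p)\,I'=g(I)\,X'_m\eta$, which is nonzero for suitable $g$ and $\eta$.

Thus {\it any two admissible matrices of equal rank, with parameters $z$ and $z^{-1}$, admit a quadratic form whose Gaussian integral is a nonzero multiple of the $p$-th power of its determinant.} The two matrices need not be related, and $A$ may even be rectangular. This establishes the generalization proposed in \cite{CLMS}.

For the multiparametric matrix (\ref{multi}) with $R'=R$, everything is explicit. The variables obey
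\be
\theta_i\theta_j=q_{ij}\,\theta_j\theta_i\quad(i<j) , \qquad \theta_i^{p+1}=0 ,
\ee
with arbitrary nonzero $q_{ij}$. Let $\bar\theta_i\bar\theta_j=q_{ij}^{-1}\bar\theta_j\bar\theta_i$ for $i<j$, and rescale the measures so that $\theta_1^p\cdots\theta_n^p$ and $\bar\theta_1^p\cdots\bar\theta_n^p$ integrate to one. The products $\bar\theta_i\omega_i$ commute with each other. Expanding the exponential, we obtain all the moments: for $0\le a_i,b_i\le p$,
\be
\int d\bar\theta\,d\theta\;\bar\theta_1^{a_1}\cdots\bar\theta_n^{a_n}\,\omega_1^{b_1}\cdots\omega_n^{b_n}\;e^{\bar\theta_iA_{ij}\theta_j}=(\det A)^p\prod_{i=1}^n\frac{\delta_{a_ib_i}}{(p-a_i)!} .
\ee

Eq.~(\ref{rtt}) gives $A_{ik}A_{ij}=zq_{jk}A_{ij}A_{ik}$ for $j<k$. The terms of each $\omega_i$ therefore $z$-commute, and the $z$-multinomial theorem turns $(\det A)^p=\int d\theta\,\omega_1^p\cdots\omega_n^p$ into
\be
(\det A)^p=\sum_M\frac{((p)_z!)^n}{\prod_{i,j}(M_{ij})_z!}\;\prod_{i<i',\;j<k}q_{jk}^{-M_{ik}M_{i'j}}\;\;A_{11}^{M_{11}}A_{12}^{M_{12}}\cdots A_{nn}^{M_{nn}} .
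\ee
The sum runs over nonnegative integer matrices with all row and column sums equal to $p$. This is a deformation of Glynn's formula \cite{Glynn}. For $n=2$ and $z^{-1}=qq'$ it is the expansion found in \cite{CLMS}.

The second set of rules considered in \cite{CLMS} has $\bar\theta_1\bar\theta_2=q\,\bar\theta_2\bar\theta_1$. Exchanging the rows of $A$, as is done there, amounts to taking for $R'$ the matrix $R$ with the two basis vectors exchanged. If one keeps $R'=R$ instead, Eq.~(\ref{gauss}) gives $\kappa=\binom{2p}{p}_{q^{-2}}/(2p)!$. The vanishing stated there for this case therefore holds only for special values of $q$.

We next ask whether a root of unity could have been avoided. Let $z\neq0$ be arbitrary, and suppose that $\Lambda(t)=(1+t)^n$ with $n\ge2$. Consider a rule $\int\theta^{\otimes k}=\phi\ne0$ of degree $k\ge1$, for variables subject only to (\ref{comm}), so that $R_l\phi=z\phi$. Call it covariant if $A^{\otimes k}\phi=D\phi$ for some $D$ in the algebra defined by (\ref{rtt}) with $R'=R$.

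{\it If $z=1$, or if $z$ is not a root of unity, there is no covariant rule. If $z$ is a primitive $(p+1)$-th root of unity, there is none of degree less than $np$, and the only ones of degree $np$ are the multiples of (\ref{measure}).}

Indeed, applying $\chi$ to $A^{\otimes k}\phi=D\phi$ gives $g(\phi)X_k\eta=\chi(D)\phi$ for all $g$ and $\eta$. The image of $X_k$ is thus contained in the line spanned by $\phi$. In the first case, Eq.~(\ref{euler}) yields $P(t)=(1-t)^{-n}$, so $\rk X_k\ge2$, a contradiction. In the second case, Eq.~(\ref{count}) yields $\rk X_k\ge2$ for $0<k<np$, while for $k=np$ the image is spanned by $I$.

Our last result concerns paragrassmann and Grassmann variables together. Let $R^{(0)}$ on $V_0$ be admissible of rank $r$, with measure $I_0$. Let $\tilde R$ on $V_1$ be a Hecke matrix with parameter $1/z$, rank $\tilde r$ and Levi-Civita tensor $\tilde\epsilon$. On $V=V_0\oplus V_1$ define $R$ to be $R^{(0)}$ on $V_0\otimes V_0$ and $-z\tilde R$ on $V_1\otimes V_1$. For $v_0\in V_0$ and $v_1\in V_1$ set
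\be
R(v_0\otimes v_1)=v_1\otimes v_0 , \qquad R(v_1\otimes v_0)=z\,v_0\otimes v_1+(z-1)\,v_1\otimes v_0 .
\ee
This gluing solves (\ref{hecke}) \cite{Gu,MM}. The standard choices of $R^{(0)}$ and $\tilde R$ give the quantum supergroups of type $GL(r|\tilde r)$. The symmetrizers of $-z\tilde R$ are the antisymmetrizers of $\tilde R$, so the variables belonging to $V_1$ are deformed Grassmann variables.

The argument that gave (\ref{Xstd}) shows that the image of $X_k$ is spanned by the sums over all shuffles of $\phi_0\otimes\phi_1$, where $\phi_0\in\im X^{(0)}_{k_0}$, $\phi_1\in\im\tilde Y_{k_1}$ and $k_0+k_1=k$. The top degree is now $m=rp+\tilde r$. The measure $I$ is the sum of all the shuffles of $I_0\otimes\tilde\epsilon$. Let the barred variables and their measure be the complex conjugates of these.

{\it Let $A=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ satisfy (\ref{rtt}) with $R'=R$, and suppose that $A$ and $\alpha$ are invertible. Then $\alpha$ and $\hat\delta=\delta-\gamma\alpha^{-1}\beta$ are quantum matrices for $R^{(0)}$ and $\tilde R$ respectively, and}
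\be
\int d\bar\theta\,d\theta\;e^{\bar\theta_iA_{ij}\theta_j}=\kappa\,\det(\delta-\gamma\alpha^{-1}\beta)\,(\det\alpha)^p , \qquad \kappa=\frac1{m!}\sum_u|I_u|^2>0 .
\label{mixed}
\ee

To prove this, note that $R$ preserves the number of factors belonging to $V_1$. The $V_0\otimes V_0$ block of (\ref{rtt}) is then the required relation for $\alpha$. The lower right block of $A^{-1}$ is $\hat\delta^{-1}$, and $R$ commutes with $A_2^{-1}A_1^{-1}$. Hence $\tilde R$ commutes with $\hat\delta_2^{-1}\hat\delta_1^{-1}$, and with its inverse $\hat\delta_1\hat\delta_2$.

Since $I$ spans the image of $X_m$, we have $A^{\otimes m}I=I\,D$ for some $D$, and the integral equals $\kappa D$. As in Jacobi's theorem on complementary minors, we move $\tilde r$ factors to the other side:
\be
A_{\tilde r+1}\cdots A_m\,I=A_{\tilde r}^{-1}\cdots A_1^{-1}\,I\,D .
\ee
Now project onto $V_1^{\otimes\tilde r}\otimes V_0^{\otimes rp}$. Every term of $I$ has exactly $\tilde r$ factors in $V_1$, so on both sides only the term $\tilde\epsilon\otimes I_0$ contributes. Using (\ref{AI}) for $\alpha$, we find
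\be
\tilde\epsilon\,(\det\alpha)^p=\hat\delta_{\tilde r}^{-1}\cdots\hat\delta_1^{-1}\,\tilde\epsilon\;D .
\ee
Multiplying on the left by $\hat\delta_1\cdots\hat\delta_{\tilde r}$ gives $D=\det\hat\delta\,(\det\alpha)^p$, as claimed. At $p=1$ this has the form of Schur's formula for a block determinant. The formal value $p=-1$, which corresponds to bosons, gives the expression for the inverse quantum Berezinian \cite{LS}.

To summarize, the Gaussian formula of \cite{CLMS} holds for any number of variables and for all admissible Hecke matrices, and it extends to quantum supermatrices. Those authors were motivated by the relation between the replica and supersymmetric treatments of disorder. Eq.~(\ref{measure}) provides one exact link of this kind: a paragrassmann measure of order $p$ is a symmetrized product of $p$ fermionic replicas. The converse shows a limitation, since commuting variables acted on by ordinary matrices ($z=1$) have no covariant rule of positive degree. An application to disordered systems would still require averaging over matrices with noncommuting entries, which we have not attempted.

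\section*{Appendix A: Hecke algebras and admissible matrices}

We collect here the facts used in the text.

\begin{itemize}
\item[1.] {\sl Symmetrizers} \cite{DJ}\\
For a reduced expression $w=s_{l_1}\cdots s_{l_j}$ one sets $|w|=j$ and $R_w=R_{l_1}\cdots R_{l_j}$. Also $X_0=Y_0=1$. One has
\[
R_lX_k=X_kR_l=zX_k , \qquad R_lY_k=Y_kR_l=-Y_k .
\]
Let $X_J$ be a product of symmetrizers on disjoint blocks of consecutive places. Then $X_k=\big(\sum_dR_d\big)X_J=X_J\big(\sum_dR_{d^{-1}}\big)$, where $d$ runs over the shortest coset representatives, or shuffles. The same holds for $Y_k$, with weights $(-z)^{-|d|}$. For two blocks of sizes $i$ and $k-i$ one has $\sum_dz^{|d|}=\binom ki_z$.

\item[2.] {\sl H\"arterich's theorem} \cite{Har} (see also \cite{DPS})\\
Let $z$ be any nonzero number, and let the Hecke algebra of $S_k$ act on $(\mathbb C^r)^{\otimes k}$ through (\ref{std}). The kernel of this action is the two-sided ideal generated by the antisymmetrizer on $r+1$ consecutive places. It is zero if $k\le r$. Consequently, a polynomial identity in the $R_l$ that holds for (\ref{std}) holds for every solution of (\ref{hecke}) with $Y_{r+1}=0$.

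\item[3.] {\sl Higman's trace}\\
For a vector $\eta\in V'^{\otimes k}$ and a covector $g$ on $V^{\otimes k}$, put
\[
C=\sum_{w\in S_k}z^{-|w|}\,R'_w\,\eta\,g\,R_{w^{-1}} .
\]
Then $R'_lC=CR_l$. Indeed, the terms $w$ and $s_lw$ combine into an expression $Z+z^{-1}R'_lZR_l$, which has this property by (\ref{hecke}).

In the algebra defined by (\ref{rtt}), the relations of degree $k$ are spanned by the entries of $R'_lA^{\otimes k}-A^{\otimes k}R_l$. There is therefore a linear functional $\chi$ with $\chi(A^{\otimes k})=C$. If $R_l\phi=z\phi$ for all $l$, then $C\phi=g(\phi)\,X'_k\eta$.

\item[4.] {\sl Multiparametric matrices} \cite{AST}\\
These are given, for $i<j$, by
\be
Re_{ii}=z\,e_{ii} , \qquad Re_{ij}=q_{ij}^{-1}e_{ji} , \qquad Re_{ji}=zq_{ij}\,e_{ij}+(z-1)e_{ji} .
\label{multi}
\ee
Rescaling each $e_u$ by the product of the $q_{ij}^{-1}$ over the inversions of $u$ turns the action (\ref{std}) into this one. Hence $\Lambda(t)=(1+t)^n$, and Eq.~(\ref{Xstd}) gives the relations quoted in the text.

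\item[5.] {\sl Cremmer--Gervais matrices} \cite{CG}\\
Let $p\ge2$, and suppose that conjugates $(h\otimes h)R(h\otimes h)^{-1}$ of a Hecke matrix $R$ tend to (\ref{multi}). Then $\Lambda(t)=(1+t)^n$. Indeed, the rank of $Y_k$ can only drop in the limit. The space where all $R_l=-1$, which contains the image of $Y_k$, can only grow. For (\ref{multi}) both have dimension $\binom nk$.

Up to normalization and the order of the basis, the Cremmer--Gervais matrices differ from (\ref{multi}) by terms $e_{ij}\mapsto e_{k,\,i+j-k}$ with $k$ strictly between $i$ and $j$. These disappear for $h=\operatorname{diag}(\lambda^{i^2})$ as $\lambda\to\infty$.

\item[6.] {\sl Temperley--Lieb matrices} \cite{Gu}\\
Let $v^2=z$, and let $G$ be an invertible $n\times n$ matrix, $n\ge2$, with $\operatorname{tr}(G^{-1}G^T)=v+v^{-1}$. Then
\[
R_{ij,kl}=z\,\delta_{ik}\delta_{jl}-v\,(G^{-1})_{ij}\,G_{kl}
\]
has rank two, with $\Lambda(t)=1+nt+t^2$. The $x_i$ are positive, so $R$ is admissible. The commutation rule is the single relation $G_{kl}\theta_k\theta_l=0$. For $n=3$ and $p=2$, Eq.~(\ref{count}) gives $P(t)=1+3t+8t^2+3t^3+t^4$.
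\end{itemize}

\end{document}
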